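\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{thm*}{Theorem}
\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\SOL}{\mathtt{SOL}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\hV}{\hat{V}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Refine}{\textsc{Refine}}

\title{A Short Proof for Learning-Augmented\\ Dynamic Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwal and Balkanski showed that predicted insertion and deletion times speed up dynamic monotone submodular maximization under a cardinality constraint $k$. If all but $\eta$ elements are predicted to within $w$ time steps, then $\tilde O(n)$ queries before a stream of $n$ updates, and $O(\poly(\log\eta,\log w,\log k))$ amortized queries during it, suffice for a $1/2-\epsilon$ approximation in expectation.

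We give a short proof of this theorem that relies on no earlier result. A single sampling subroutine is run down a fixed binary tree of time intervals. Intervals longer than $\eta+2w$ cannot be hurt by the prediction error, so only the bottom of the tree is ever recomputed. The amortized query complexity is $O(\epsilon^{-2}\log^4(2k)\log(\eta+w+2))$ for every outcome of the random choices, and the algorithm knows neither $\eta$ nor $w$.
\end{abstract}

\section{Introduction}

Submodular functions model objectives with diminishing returns, and the greedy algorithm maximizes a monotone one under a cardinality constraint $k$ to within a factor $1-1/e$~\cite{NWF78}. When the available elements change through a stream of $n$ insertions and deletions, running greedy after each update is too expensive. Dynamic algorithms instead maintain a $1/2-\epsilon$ approximation with $\poly(\log n,\log k)$ amortized queries~\cite{LMNTZ20,BBG23}.

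Agarwal and Balkanski~\cite{AB24} proved that, given predictions of the update times, the dependence on $n$ can be replaced by a dependence on the prediction error. Their algorithm runs the data structure of Lattanzi et al.~\cite{LMNTZ20} on the predicted stream and extracts ``strongly robust'' solutions from it, for each guess of the error. It then cuts the true stream into phases and starts a new copy of the data structure in each phase. Both uses need properties that are verified by going inside the algorithm and analysis of~\cite{LMNTZ20}, an analysis that is itself delicate (see~\cite{BBG23}). We know of no other proof.

\begin{center}
\emph{Is there a direct argument that explains why predictions \\ remove the dependence on the length of the stream?}
\end{center}

\subsection{Our contributions}

We give such an argument, for a slightly stronger statement. Here $\eta$ counts the elements whose insertion or deletion time is mispredicted by more than a tolerance $w$.

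\begin{thm*}
For every $\epsilon\in(0,1/2]$, there is a dynamic algorithm with predictions for monotone submodular maximization under a cardinality constraint $k$ whose approximation is $1/2-\epsilon$ in expectation. It makes $\tilde O(\epsilon^{-2}n)$ queries during the precomputation phase and, simultaneously for all tolerances $w$, $O(\epsilon^{-2}\log^4(2k)\log(\eta+w+2))$ amortized queries during the streaming phase.
\end{thm*}

The idea is the following. Each dyadic time interval $I$ extends the partial solution of its parent interval, using only random draws from sets of size $\Omega(|I|/\epsilon)$. These draws tolerate the $|I|$ updates that occur during $I$. For the same reason, they tolerate $|I|$ mistakes about which elements are active when $I$ begins. The predictions never make more than $\eta+2w$ such mistakes, so all longer intervals can be processed in advance. This leaves $O(\log(\eta+w+2))$ levels of the tree, and each costs $\poly(\log k,1/\epsilon)$ queries per update.

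This removes most of the components of the proof in~\cite{AB24}. Both phases run the same subroutine, so no external dynamic algorithm is needed, and neither are the strongly robust and threshold-based properties that connect to it. The levels of the tree replace the phases and the guesses of $\eta$. Finally, the times at which we recompute do not depend on the random choices, so the conditioning problems discussed in~\cite{BBG23} do not arise.

\subsection{Related work}

\paragraph*{Dynamic submodular maximization}
The first $1/2-\epsilon$ approximations are due to Lattanzi et al.~\cite{LMNTZ20}, who use levels of geometrically decreasing size, and to Monemizadeh~\cite{Mon20}. Banihashem et al.\ gave another polylogarithmic algorithm~\cite{BBG23}, one with $\tilde O(k)$ queries per update~\cite{BBG24}, and recently a polylogarithmic algorithm for matroids~\cite{BGH26}. Beating $1/2$ requires a number of queries per update that is polynomial in $n$~\cite{CP22}. Closest to our tree is the framework of D\"utting et al.~\cite{DFL26}. They also rebuild geometric levels of robustness on a schedule that ignores the stream, and our rule for passing a solution and candidates from one level to the next appears in their work. Their goal is to change the solution slowly rather than to save queries, and they do not consider predictions.

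\paragraph*{Deletion-robust and parallel algorithms}
The ingredients of our subroutine are known. The threshold $\OPT/(2k)$ comes from~\cite{BMKK14}. Sampling from large buckets of similar marginal contribution, setting small buckets aside, and locating the relevant thresholds by an order statistic of the singleton values come from Kazemi et al.~\cite{KZK17}; see also~\cite{DFL22}. Generating a random sequence and searching for the prefix to keep is adaptive sequencing~\cite{BRS19}, with the binary search of~\cite{BBS20}. We reprove what we use.

\paragraph*{Learning-augmented algorithms}
Running a divide-and-conquer algorithm on a predicted stream and repairing parts of it online is the approach of Liu and Srinivas~\cite{LS23}; see~\cite{DMN26} for a recent example. Our contribution is to combine these ideas so that the top of the tree never needs repair, and to derive the theorem of~\cite{AB24} from this.

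\section{Preliminaries}

Let $f:2^V\to\mathbb R_{\ge0}$, and write $f(a)=f(\{a\})$ and $f_S(a)=f(S\cup\{a\})-f(S)$. We assume that $f$ is monotone and submodular, that is, $f_S(a)\ge f_T(a)\ge0$ whenever $S\subseteq T$. A query returns $f(S)$ for a set $S\subseteq V$. Subtracting $f(\emptyset)$ only makes approximation harder, so we take $f(\emptyset)=0$. For $|S|\le k$, the \emph{gain} of $a$ is
\[
g_S(a)=f_S(a)\ \text{ if } |S|<k,\qquad g_S(a)=0\ \text{ if } |S|=k.
\]
Gains never increase as $S$ grows, and $g_S(a)\le f(a)$.

\paragraph*{Dynamic submodular maximization with predictions}
We use the model of~\cite{AB24}. At each time $t=1,\dots,n$, one element is inserted or deleted, and $n$ is known. Element $a$ is inserted at time $t_a^+$ and deleted at time $t_a^-$; a reinserted element counts as a new copy. At time $0$, the algorithm receives predictions $(\hat t_a^+,\hat t_a^-)$ and may make queries. This is the \emph{precomputation phase}, and the rest is the \emph{streaming phase}. True and predicted times are positive integers, or $\infty$ for ``never'', with $\infty-\infty=0$. They are fixed independently of the algorithm's random choices. The active and predicted elements at time $t$ are
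\[
V_t=\{a: t_a^+\le t<t_a^-\}\qquad\text{and}\qquad \hV_t=\{a:\hat t_a^+\le t<\hat t_a^-\}.
\]
At time $t$, the algorithm outputs a set $\SOL_t\subseteq V_t$ of size at most $k$. It achieves an $\alpha$ approximation if $\E[f(\SOL_t)]\ge\alpha\,\OPT_t$ for all $t$, where $\OPT_t$ is the best value of such a set.

\begin{definition}[\cite{AB24}]
For an integer tolerance $w\ge0$, the prediction error $\eta$ is the number of elements $a$ with $|\hat t_a^+-t_a^+|>w$ or $|\hat t_a^--t_a^-|>w$.
\end{definition}

The error enters the analysis through the following bound, a two-sided version of an observation in~\cite{AB24}.

\begin{lemma}\label{lem:error}
At every time $t$, $|V_t\sd\hV_t|\le\eta+2w$.
\end{lemma}
\begin{proof}
If $a\in V_t\sd\hV_t$, then for its insertion or for its deletion, exactly one of the true time and the predicted time is at most $t$. Unless $a$ is counted by $\eta$, that true time lies in $(t-w,t+w]$. This window contains at most $2w$ updates.
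\end{proof}

We may assume that at most $2n$ elements have $\hat t_a^+\le n$. Otherwise $\eta>n$, and we replace all predictions by $\infty$, after which Lemma~\ref{lem:error} still holds with the original $\eta$. We also assume, without loss of generality, that $1\le k\le n$ and that $1/\epsilon$ is an integer. Let $L=\lceil\log_2(2k)\rceil$.

\subsection{The algorithmic framework}

Let $N$ be the smallest power of two larger than $n$. A \emph{block} is an interval $I=[i2^j,(i+1)2^j)\subseteq[0,N)$, for integers $i,j\ge0$, whose start $s(I)=i2^j$ is at most $n$. Its length is $|I|=2^j$. The blocks form a binary tree whose leaves are the times $0,\dots,n$, and the blocks of any one length have total length at most $N\le 2n$. Each block has a \emph{snapshot} $X_I\subseteq V$, which stands in for the active elements during $I$.

\begin{definition}
The snapshots are \emph{accurate} if they do not depend on the random choices and $|X_I\sd V_t|\le2(|I|-1)$ for every block $I$ and every time $t\le n$ in $I$.
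\end{definition}

Let $m_I=4(|I|-1)/\epsilon$. Let $\mu_I$ be the $(m_I+1)$-th largest of the values $f(a)$, $a\in X_I$, counted with multiplicity, and let $\mu_I=0$ if $|X_I|\le m_I$. A \emph{guess} $\tau$ is an integer power of $1+\epsilon$, and it is \emph{live} at $I$ if
\[
\tau\le\mu_I<2k\tau .
\]
Thus $O(L/\epsilon)$ guesses are live at each block.

For each guess $\tau$, block $I$ holds a partial solution $S_I^\tau$ and a \emph{reserve} $R_I^\tau$ of elements that it leaves to its children. At the root, the snapshot and all these sets are empty. To \emph{build} any other block is to compute its pairs $(S_I^\tau,R_I^\tau)$ from those of its parent, with the subroutine \Refine\ of the next section.\footnote{All guesses that are live neither at $I$ nor at an ancestor of $I$ will have the same pair, which is stored once.} The output $\SOL_t$ is the most valuable of the sets $S^\tau_{\{t\}}\cap V_t$ with $\tau$ live at the leaf $\{t\}$, or $\emptyset$ if there is no such guess.

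\section{The Refine Subroutine}

\Refine\ considers the elements of $X_I$ that the parent has not already discarded. For decreasing thresholds $\theta$, it adds random elements of gain at least $\theta$ while there are more than $m_I$ of them, and then moves the rest of them to the reserve.

\begin{algorithm}[H]
\caption{\Refine}
\textbf{Input:} block $I$ with parent $P$, guess $\tau$
\begin{algorithmic}[1]
\State $S\gets S_P^\tau$, \quad $C\gets X_I\setminus(X_P\setminus R_P^\tau)$, \quad $R\gets\{a\in C: f(a)>\mu_I\}$
\If{$\tau$ is live at $I$}
  \For{$\theta=2^{L-1}\tau,\,2^{L-2}\tau,\,\dots,\,\tau$}
    \State $B\gets\{a\in C\setminus R: g_S(a)\ge\theta\}$
    \While{$|B|>m_I$}
      \State add to $S$ an element drawn uniformly at random from $B$
      \State $B\gets\{a\in B: g_S(a)\ge\theta\}$
    \EndWhile
    \State $R\gets R\cup B$
  \EndFor
\EndIf
\State \textbf{return} $(S_I^\tau,R_I^\tau)=(S,R)$
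\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:refine}
Every call to \Refine\ has the following properties.
\begin{itemize}
\item \textbf{Size.} At the end, $|S|\le k$ and $|R|\le(L+1)m_I$.
\item \textbf{Draws.} Each draw is from a set $B\subseteq X_I$ of more than $m_I$ elements, all with current marginal contribution in $[\theta,2\theta)$, where $\theta\ge\tau$.
\item \textbf{Discards.} If $\mu_I<2k\tau$, then at the end $g_S(a)<\tau$ for all $a\in C\setminus R$.
\end{itemize}
\end{lemma}
\begin{proof}
The set $B$ is empty once $|S|=k$. The set $R$ starts with at most $m_I$ elements and receives at most $m_I$ more for each of the $L$ thresholds.

After line~1, all gains in $C\setminus R$ are at most $\mu_I$. If $\tau$ is not live, there are no draws, and $\mu_I<2k\tau$ implies $\mu_I<\tau$, so we are done. If $\tau$ is live, these gains are below $2k\tau\le2^L\tau$. The iteration for $\theta$ ends with all gains in $C\setminus R$ below $\theta$. Hence every iteration begins with these gains below $2\theta$, and the last one ends with them below $\tau$.
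\end{proof}

\paragraph*{The approximation}
Along the path from the root to a leaf, the calls to \Refine\ form one run of threshold greedy, in which each chosen element is unlikely to be inactive.

\begin{lemma}\label{lem:apx}
If the snapshots are accurate and each block is built from its parent with fresh randomness, then $\E[f(\SOL_t)]\ge(1/2-\epsilon)\OPT_t$ at every time $t$.
\end{lemma}
\begin{proof}
Assume $\OPT_t>0$. Fix the guess $\tau$ with $\OPT_t<2k\tau\le(1+\epsilon)\OPT_t$ and omit it from the notation. The leaf $\{t\}$ has snapshot $V_t$ and $m_{\{t\}}=0$, so $R_{\{t\}}=\emptyset$ and $\mu_{\{t\}}=\max_{a\in V_t}f(a)\in[\OPT_t/k,\OPT_t]$. Thus $\tau$ is live at the leaf, and $f(\SOL_t)\ge f(S\cap V_t)$ for $S=S_{\{t\}}$.

We first bound $f(S)$. Every block $I\ni t$ satisfies
\begin{equation}\label{eq:few}
|X_I\setminus V_t|\le2(|I|-1)=\epsilon m_I/2 .
\end{equation}
So any $m_I+1$ elements of $X_I$ include an active one, and $\mu_I\le\OPT_t<2k\tau$. We claim that $g_{S_I}(a)<\tau$ for all $I\ni t$ and all $a\in X_I\setminus R_I$. This is vacuous at the root. At a block with parent $P$, either $a\in C$ and Lemma~\ref{lem:refine} applies, or $a\in X_P\setminus R_P$ and $g_{S_I}(a)\le g_{S_P}(a)<\tau$ by induction.

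At the leaf, the claim says that $g_S(a)<\tau$ for all $a\in V_t$. If $|S|<k$, then an optimal set $O\subseteq V_t$ gives $\OPT_t\le f(S)+\sum_{o\in O}f_S(o)\le f(S)+k\tau$. If $|S|=k$, then $f(S)\ge k\tau$, since each draw contributes at least $\tau$. So for every outcome of the draws,
\[
f(S)\ge\min\{\OPT_t-k\tau,\ k\tau\}\ge\frac{1-\epsilon}{2}\,\OPT_t .
\]

Next, we remove the inactive elements. For $i\le k$, let $\delta_i$ be the marginal contribution of the $i$-th element of $S$ when it was drawn. Let $\lambda_i=\delta_i$ if this element is not in $V_t$, and $\lambda_i=0$ if it is. Both are $0$ if $i>|S|$. Then $f(S)=\sum_i\delta_i$, and submodularity gives $f(S\cap V_t)\ge\sum_i(\delta_i-\lambda_i)$. Condition on the history up to the $i$-th draw, if there is one. By Lemma~\ref{lem:refine} and~\eqref{eq:few}, the draw falls outside $V_t$ with probability at most $\epsilon/2$, and $\theta\le\delta_i<2\theta$. The conditional expectation of $\lambda_i$ is therefore at most $\epsilon\theta$, while that of $\delta_i$ is at least $\theta$. Hence $\E[\lambda_i]\le\epsilon\,\E[\delta_i]$, and
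\[
\E[f(S\cap V_t)]\ge(1-\epsilon)\,\E[f(S)]\ge\frac{(1-\epsilon)^2}{2}\,\OPT_t\ge\Big(\frac12-\epsilon\Big)\OPT_t. \qedhere
\]
\end{proof}

\paragraph*{The query complexity}
Recomputing $B$ after every draw would cost a factor $k$. We avoid this by generating all the draws first and deciding afterwards where to stop.

\begin{lemma}\label{lem:cost}
Given the values $f(a)$ for $a\in X_I$, a block $I$ with parent $P$ can be built with $O\big(\epsilon^{-2}L^4(|I|+|X_I\setminus X_P|)\big)$ queries in the worst case.
\end{lemma}
\begin{proof}
Consider a while loop that starts with $S=S_0$ and $B=B_0$. Scan $B_0$ once in a fresh uniformly random order, and add each element whose gain is at least $\theta$ when it is reached. This takes $O(|B_0|)$ queries and produces sets $S_0\subset S_1\subset\dots\subset S_r$ with $r\le k$. Let $B_i=\{a\in B_0:g_{S_i}(a)\ge\theta\}$. When $S_i$ is formed, no scanned element is in $B_i$, because added elements have gain $0$ and gains never increase. Given the scan so far, the unscanned elements are in uniformly random order, so the next element added is uniform in $B_i$. The scan thus has exactly the distribution of the while loop continued until $B$ is empty.

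It remains to keep only $S_i$ and $B_i$ for the first $i$ with $|B_i|\le m_I$. Since $B_0\supseteq\dots\supseteq B_r=\emptyset$, binary search finds them by computing $O(L)$ of these sets, with $O(L|B_0|)$ queries.

A live guess therefore costs $O(L^2|C|)$ queries, and any other guess costs none. There are $O(L/\epsilon)$ live guesses, and $|C|\le|R_P^\tau|+|X_I\setminus X_P|$, where $|R_P^\tau|=O(L|I|/\epsilon)$ by Lemma~\ref{lem:refine}.
\end{proof}

\section{The Full Algorithm}

\subsection{The \textsc{Precomputations} and \textsc{UpdateSol} subroutines}

We build the whole tree from the predictions. During the stream, we correct a snapshot only if its number of mistakes is at least the length of its block. Each value $f(a)$ is queried once, when $a$ first appears in some $\hV_t$ or $V_t$. Comparing $V_t$ with $\hV_t$ takes no queries.

\begin{algorithm}[H]
\caption{The Full Algorithm}\label{alg:full}
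\begin{algorithmic}[1]
\Statex \textsc{Precomputations}, at time $0$:
\For{each block $I$ other than the root, from longest to shortest}
  \State $X_I\gets\hV_{s(I)}$, and build $I$
\EndFor
\Statex \textsc{UpdateSol}, after the update at time $t\ge1$:
\For{each block $I$ with $s(I)=t$, from longest to shortest}
  \If{$|V_t\sd\hV_t|\ge|I|$}
    \State $X_I\gets V_t$, and mark $I$ as \emph{corrected}
  \EndIf
  \If{$I$ or an ancestor of $I$ is corrected}
    \State rebuild $I$ with fresh randomness
  \EndIf
\EndFor
\State \textbf{return} $\SOL_t$
\end{algorithmic}
\end{algorithm}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:full} achieves a $1/2-\epsilon$ approximation in expectation. For every tolerance $w$ and every outcome of its random choices, it makes $O(\epsilon^{-2}n\log^4(2k)\log(2n))$ queries during the precomputation phase and $O(\epsilon^{-2}\log^4(2k)\log(\eta+w+2))$ amortized queries per update during the streaming phase.
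\end{theorem}

Since $k\le n$, for constant $\epsilon$ these bounds are $\tilde O(n)$ and $O(\poly(\log\eta,\log w,\log k))$, which is the main theorem of~\cite{AB24}.

\begin{proof}
\emph{The approximation.} The stream and the predictions alone determine which blocks are corrected and which are rebuilt. The final snapshot of a block $I$ satisfies $|X_I\sd V_{s(I)}|\le|I|-1$, whether or not $I$ is corrected. Also $|V_{s(I)}\sd V_t|\le|I|-1$ for $t\in I$. So the final snapshots are accurate. If a block is not rebuilt, then neither it nor any of its ancestors changes after time $0$. If it is rebuilt, this happens after the last change to its parent. In both cases, the block is built from the final state of its parent, with the final snapshots and its own randomness. All blocks containing $t$ are final when $\SOL_t$ is returned, so Lemma~\ref{lem:apx} applies.

\emph{The precomputation phase.} Here an element $a\in X_I\setminus X_P=\hV_{s(I)}\setminus\hV_{s(P)}$ has $s(P)<\hat t_a^+\le s(I)$. For a given $a$, this holds for at most one block $I$ of each length. The sum of $|I|+|X_I\setminus X_P|$ over the blocks of one length is thus at most $4n$. There are $O(\log(2n))$ lengths, and Lemma~\ref{lem:cost} gives the bound.

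\emph{The streaming phase.} By Lemma~\ref{lem:error}, a corrected block has length at most $\eta+2w$, and hence so does every rebuilt block $I$. By accuracy at time $s(I)$,
\[
|X_I\setminus X_P|\le|X_I\sd V_{s(I)}|+|X_P\sd V_{s(I)}|\le6|I| .
\]
By Lemma~\ref{lem:cost}, the rebuilt blocks of one length cost $O(\epsilon^{-2}L^4n)$ queries in total, and only $O(\log(\eta+w+2))$ lengths occur. Querying the inserted element and selecting $\SOL_t$ add $O(L/\epsilon)$ queries per update.
\end{proof}

\end{document}
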